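\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On an integrable full discretization of the Chen--Lee--Liu equation and its continuous limit for square-integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an integrable discretization, in both space and time, of the matrix Chen--Lee--Liu equation. The scheme is explicit and local, respects the Hermitian conjugation reduction, and has a Lax pair and a conserved mass. It reduces to Tsuchida's three-point lattice as the time step $\tau$ tends to zero. We prove that, as the lattice spacing $h$ tends to zero with $\tau=O(h^2)$, the solutions of the scheme and those of Tsuchida's lattice converge to the solution of the continuous equation in $L^2(\mathbb{R})$, uniformly on bounded time intervals. This holds for all initial data in the scaling-critical space $L^2(\mathbb{R})$, with no restriction on their size or spectrum and with no filtering. The condition $\tau=O(h^2)$ cannot be relaxed.
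\end{abstract}

\section{Introduction}

A Lax pair and the correct formal limit do not ensure that the solutions of a lattice system approximate those of a given partial differential equation. The gap is particularly wide for derivative nonlinear Schr\"odinger (NLS) equations, such as the Chen--Lee--Liu equation~\cite{CLL}
\begin{equation}
\ii q_t+q_{xx}-2\ii\, q_x q^\dagger q=O,
\label{CLL}
\end{equation}
where $q$ is an $l_1\times l_2$ matrix. The scaling $q\to\mu^{1/2}q(\mu x,\mu^2t)$ preserves both (\ref{CLL}) and the $L^2$ norm, so $L^2$ is the critical space. In the scalar case, (\ref{CLL}) is gauge equivalent to the Kaup--Newell equation~\cite{KN,WS}. Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an~\cite{HKNV} proved that the flow of the latter extends continuously to $L^2(\mathbb{R})$. However, that flow is not uniformly continuous on bounded sets below $H^{1/2}$~\cite{BL}, so the usual route to convergence, through consistency and a Lipschitz stability estimate, is not available in $L^2$.

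A discretization of (\ref{CLL}) is called proper if it keeps the conjugation relation between the two potentials in the Lax pair. Date, Jimbo and Miwa~\cite{DJM} obtained a full discretization of the nonreduced Chen--Lee--Liu system. Tsuchida found proper space-discretizations, first on five lattice sites~\cite{T02} and then on three~\cite{T15}; there time remains continuous and the continuous limit is formal. The Lax matrix of~\cite{T15} was later used to discretize the massive Thirring model~\cite{JP,XP,T24}. In particular, its refactorization problem was solved in~\cite{T24}, which gives a Yang--Baxter map and a fully discrete massive Thirring model.

Convergence theorems for rough data are known in neighboring settings. Killip, Ouyang, Vi\c{s}an and Wu~\cite{KOVW} proved that the Ablowitz--Ladik lattice converges to the cubic NLS equation for $L^2$ data. For that equation $L^2$ is subcritical, and the data are band-limited before they are sampled. For the scalar derivative NLS equation on the circle, Ji, Li, Ostermann and Zhong~\cite{JLOZ} obtained convergence rates for a filtered exponential integrator with data in $H^s$, $s>1/2$ (see~\cite{WLL} for Fourier--Galerkin methods). We know of no convergence theorem for a discretization of a derivative NLS equation at the critical regularity.

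In this paper, we extend the three-point lattice of~\cite{T15} to a proper full discretization of (\ref{CLL}), and we prove that both converge for all matrix-valued data in $L^2(\mathbb{R})$. The scheme applies a two-site map alternately to the even and odd bonds of the lattice. The map solves a special case of the refactorization problem treated in~\cite{T24}, and the alternating arrangement is a known device~\cite{DdV,PNC,KIP,KIPP}. What we add on the algebraic side is a choice of parameters for which the transport term cancels and (\ref{CLL}) emerges. The main result is the convergence theorem, Theorem~\ref{main}.

Its proof uses no dispersive estimates. The Jost solutions at two different times are related by a matrix that is holomorphic in the spectral parameter. We show that these matrices form a normal family as $h\to0$, so the relation survives weak limits, and Liouville's theorem then determines the limit. This use of Liouville's theorem is familiar from the dressing method~\cite{ZS}, and the normality rests on a variant of Levinson's log-log theorem~\cite{Lev,Dom}. We also use the fact that the transmission coefficient determines the mass modulo a fixed constant, which plays an important role in~\cite{BP,HKV}.

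The rest of the paper has three parts. In section~2, we construct the scheme, its Lax pair and the conserved quantities that we need. In section~3, we state and prove the convergence theorem. Section~4 contains concluding remarks. Throughout, the asterisk and the dagger denote complex and Hermitian conjugation, $|\cdot|$ is the Frobenius norm, $\|\cdot\|$ is the operator norm and $\|\cdot\|_r$ is the norm of $L^r(\mathbb{R})$.

\section{Fully discrete Chen--Lee--Liu equation}

In subsection~\ref{s21}, we introduce a spectral problem with alternating parameters. In subsection~\ref{s22}, we define a compatible time evolution, and in subsection~\ref{s23} we derive its conservation laws.

\subsection{Discrete spectral problem}
\label{s21}

Let $\zeta$ be the spectral parameter and $\lambda:=\zeta^2$. Square matrices of size $l_1+l_2$ are partitioned into blocks, and we set
\[
\Pi_1=\diag(I,O),\quad \Pi_2=\diag(O,I),\quad \sigma=\Pi_1-\Pi_2,\quad X^\sharp(\zeta)=X(\zeta^\ast)^\dagger .
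\]
For an $l_1\times l_2$ matrix $q$ and a nonreal number $a$, let
\begin{gather}
\xi(q)=\begin{bmatrix}q\\-\ii\zeta I\end{bmatrix},\qquad
\eta(q)=\xi(q)^\sharp=\begin{bmatrix}q^\dagger&\ii\zeta I\end{bmatrix},\nonumber\\
\cL(q;a)=(1+a\lambda)I-(a-a^\ast)\,\xi(q)\,(I-a^\ast q^\dagger q)^{-1}\eta(q).
\label{Ldef}
\end{gather}
Up to rescalings, this is the Lax matrix of~\cite{T15} under the Hermitian conjugation reduction, written in the low-rank form used in~\cite{T24}. Its block form is
\begin{equation}
\cL(q;a)=\begin{bmatrix}
a\lambda I+A & 2(\im a)\,\zeta\, q(I-a^\ast q^\dagger q)^{-1}\\[1mm]
-2(\im a)\,\zeta\,(I-a^\ast q^\dagger q)^{-1}q^\dagger & I+a^\ast\lambda B
\end{bmatrix},
\label{Lblock}
\end{equation}
where
\[
A=(I-aqq^\dagger)(I-a^\ast qq^\dagger)^{-1},\qquad B=(I-aq^\dagger q)(I-a^\ast q^\dagger q)^{-1}
\]
are unitary and have the same determinant.

Using $\eta(r)\xi(q)=r^\dagger q+\lambda I$, we obtain
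\begin{equation}
\cL(q;a)\xi(q)=(1+a^\ast\lambda)\xi(q)B,\qquad \eta(q)\cL(q;a)=(1+a^\ast\lambda)B\eta(q).
\label{eig}
\end{equation}
On the kernel of $\eta(q)$, which for generic $\zeta$ is complementary to the range of $\xi(q)$, the matrix $\cL(q;a)$ acts as $1+a\lambda$. Thus,
\begin{equation}
\begin{split}
\cL(q;a)\cL(q;a^\ast)&=(1+a\lambda)(1+a^\ast\lambda)I,\\
\det\cL(q;a)&=(1+a\lambda)^{l_1}(1+a^\ast\lambda)^{l_2}\det A .
\end{split}
\label{inv}
\end{equation}
Because $\cL(q;a)^\sharp=\cL(q;a^\ast)$, the normalized matrix $L(q;a):=\cL(q;a)/(1+a^\ast\lambda)$ has the symmetries
\begin{equation}
X^\sharp X=I,\qquad X(-\zeta)=\sigma X(\zeta)\sigma .
\label{sym}
\end{equation}

Given a lattice spacing $h>0$ and a time step $\tau\ge0$, we set
\[
\varepsilon=\frac{\tau}{2h},\qquad p=-\varepsilon+\frac{\ii h}{2},\qquad p'=-p^\ast=\varepsilon+\frac{\ii h}{2}.
\]
The discrete spectral problem is
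\begin{equation}
\Psi_{n+1}=L_n\Psi_n,\qquad L_n=L(q_n;p_n),\qquad
p_n=\begin{cases}p&(n\text{ even}),\\ p'&(n\text{ odd}).\end{cases}
\label{spec}
\end{equation}
For $q_n=O$, we have $L_n=\diag(\rho_nI,I)$ with $\rho_n=(1+p_n\lambda)/(1+p_n^\ast\lambda)$.

\subsection{Discrete time evolution}
\label{s22}

Let $\theta=(\re p)/p=\ii\tau/(h^2+\ii\tau)$. We define the map $F:(q,r)\mapsto(\wh q,\wh r)$ by
\begin{equation}
\left\{
\begin{split}
\wh q&=q+\theta\,(r-q)\Bigl(I+\varepsilon q^\dagger q+\tfrac{\ii h}{2}q^\dagger r\Bigr)^{-1}(I-p\,q^\dagger q),\\
\wh r&=r+\theta\,(q-r)\Bigl(I-\varepsilon r^\dagger r-\tfrac{\ii h}{2}r^\dagger q\Bigr)^{-1}(I+p\,r^\dagger r).
\end{split}
\right.
\label{map}
\end{equation}
It exchanges the parameters of two adjacent Lax matrices. We include a short proof in our normalization (cf.~\cite{T24}).

\begin{proposition}
Whenever the inverses in (\ref{map}) exist,
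\begin{equation}
L(\wh r;p)\,L(\wh q;p')=L(r;p')\,L(q;p).
\label{refac}
\end{equation}
\end{proposition}

\begin{proof}
The case $\tau=0$ is trivial, so let $\tau>0$. Put
\[
Y=2a\,(I+ar^\dagger r)^{-1}\bigl[I+(\re a)r^\dagger r-\ii(\im a)r^\dagger q\bigr]
\]
and $f_a(r,q)=r+(a+a^\ast)(q-r)Y^{-1}$. Then (\ref{map}) reads $\wh r=f_p(r,q)$, $\wh q=f_{-p}(q,r)$. Write $f=f_a(r,q)$. At $\lambda=-1/a$, definition (\ref{Ldef}) gives
\begin{align}
a\,\cL(r;-a^\ast)\xi(q)
&=(a+a^\ast)\xi(q)+(a-a^\ast)\xi(r)(I+ar^\dagger r)^{-1}(I-ar^\dagger q)\nonumber\\
&=\xi(f)\,Y.
\label{key}
\end{align}
We claim that $P_a(r,q):=\cL(f;a^\ast)\cL(r;-a^\ast)\cL(q;a)$ vanishes at $\lambda=-1/a$ and at $\lambda=-1/a^\ast$. At the first point, $\cL(q;a)$ has the left factor $\xi(q)$, so the claim follows from (\ref{key}) and (\ref{eig}). At the second point, $\cL(f;a^\ast)$ has the right factor $\eta(f)$, and the Hermitian conjugate of (\ref{key}) is $Y^\dagger\eta(f)=a^\ast\eta(q)\cL(r;-a)$. The claim then follows from (\ref{inv}) and (\ref{eig}).

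Consider now
\[
D=\cL(\wh r;p^\ast)\,\cL(r;p')\,\cL(q;p)\,\cL(\wh q;p'^\ast),
\]
a polynomial of degree eight in $\zeta$. We have $D=P_p(r,q)\cL(\wh q;-p)$ and $D^\sharp=P_{-p}(q,r)\cL(\wh r;p)$. Hence, $D$ vanishes at the eight distinct values of $\zeta$ for which $\lambda=\pm1/p,\pm1/p^\ast$, and
\[
D=(1-p^2\lambda^2)(1-p^{\ast2}\lambda^2)D_0
\]
with a constant matrix $D_0$. By (\ref{Lblock}), the leading coefficient shows that $D_0$ is block diagonal with upper block $I$, and the value at $\zeta=0$ shows that its lower block is $I$. In view of (\ref{inv}), this is (\ref{refac}).
\end{proof}

The \emph{fully discrete Chen--Lee--Liu equation} takes $q_n=q_n(t)$ to $\wt q_n=q_n(t+\tau)$ in two half-steps:
\begin{equation}
\left\{
\begin{split}
(\wh q_{2k},\wh q_{2k+1})&=F(q_{2k},q_{2k+1}),\\
(\wt q_{2k-1},\wt q_{2k})&=F(\wh q_{2k-1},\wh q_{2k}),
\end{split}
\right.
\qquad k\in\mathbb{Z}.
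\label{fd}
\end{equation}
After the first half-step, the parameters $p$ and $p'$ have changed places, and after the second they are restored. To obtain the Lax pair, put
\[
V(q,r)=L(\wh q;p')L(q;p)^{-1}=L(\wh r;p)^{-1}L(r;p'),
\]
$V_{2k+1}=V(q_{2k},q_{2k+1})$ and $V_{2k}=V(\wh q_{2k-1},\wh q_{2k})$. Then
\begin{equation}
L(\wt q_n;p_n)\,V_n=V_{n+1}\,L(q_n;p_n),
\label{zc}
\end{equation}
because both sides equal $L(\wh q_n;p_{n+1})$.

For fixed $h$, formula (\ref{map}) gives $\wt q_n=q_n+\tau q_{n,t}+O(\tau^2)$, where
\begin{equation}
\begin{split}
\ii h^2q_{n,t}&+(q_{n+1}-q_n)\Bigl(I+\tfrac{\ii h}{2}q_n^\dagger q_{n+1}\Bigr)^{-1}\Bigl(I-\tfrac{\ii h}{2}q_n^\dagger q_n\Bigr)\\
&-(q_n-q_{n-1})\Bigl(I-\tfrac{\ii h}{2}q_n^\dagger q_{n-1}\Bigr)^{-1}\Bigl(I+\tfrac{\ii h}{2}q_n^\dagger q_n\Bigr)=O.
\end{split}
\label{sd}
\end{equation}
In the variables $u_n=\sqrt{h/2}\,q_n$ and $t/h^2$, this is the space-discrete Chen--Lee--Liu equation of~\cite{T15}. Likewise $V_n=I+\tau N_n+O(\tau^2)$, where $N_n$ depends smoothly on $q_{n-1}$ and $q_n$, and the first-order terms of (\ref{zc}) give
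\begin{equation}
L_{n,t}=N_{n+1}L_n-L_nN_n .
\label{zcsd}
\end{equation}
From now on, a \emph{lattice solution} is a solution of (\ref{fd}) with $t\in\{0,\tau,2\tau,\dots\}$ if $\tau>0$, and an $\ell^2$-valued solution of (\ref{sd}) with real $t$ if $\tau=0$.

\subsection{Conserved quantities}
\label{s23}

We call a square-summable sequence \emph{admissible} if $|p|\sup_n|q_n|^2\le1/4$. A lattice solution is admissible between two times if all the intervening sequences, including the half-steps, are admissible. This condition restricts each site separately and places no bound on $h\sum_n|q_n|^2$. On an admissible sequence, a half-step is well defined, and $|\theta|\le1$ implies
\begin{equation}
\max(|\wh q|,|\wh r|)\le6\max(|q|,|r|).
\label{six}
\end{equation}
For $\tau=0$, the vector field is locally Lipschitz on $\ell^2$ and has linear growth on admissible sequences, so a solution can be continued as long as it is admissible.

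Consider a lattice solution that is admissible between the times $0$ and $t$. Let $\cW_n$ be the time-ordered product of the matrices $V_n$ or, if $\tau=0$, the solution of $\partial_t\cW_n=N_n\cW_n$ with initial value $I$. It is holomorphic in $\zeta$ for $|p\lambda|<1$ and satisfies (\ref{sym}). Because $V(O,O)=\diag(\rho_1\rho_0^{-1}I,I)$ and $p^2-p^{\ast2}=-\ii\tau$, we have
\begin{equation}
L_n(t)\,\cW_n=\cW_{n+1}L_n(0),\qquad \lim_{n\to\pm\infty}\cW_n=E_t^h:=\diag(e_tI,I),
\label{Wrel}
\end{equation}
where
\[
e_t=\Bigl(1-\frac{\ii\tau\lambda^2}{1-p^2\lambda^2}\Bigr)^{t/\tau}\quad(\tau>0),\qquad
e_t=\exp\Bigl(-\frac{\ii t\lambda^2}{1-p^2\lambda^2}\Bigr)\quad(\tau=0).
\]
The choice $p'=-p^\ast$ has removed the term linear in $\lambda$. As $p\to0$, the matrix $E^h_t$ tends to
\[
E_t:=\diag(\ee^{-\ii\lambda^2t}I,I),
\]
locally uniformly in $t$ and $\zeta$.

The mass at site $n$ is $m_n=2\im\tr\log(I-p_n^\ast q_n^\dagger q_n)$, so that $\det L_n|_{\zeta=0}=\ee^{-\ii m_n}$. An eigenvalue $s$ of $q_n^\dagger q_n$ contributes $2\arctan[hs/(2\pm2\varepsilon s)]$ to $m_n$. For admissible sequences, it follows that
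\begin{equation}
\tfrac12h|q_n|^2\le m_n\le2h|q_n|^2\le1 .
\label{mbound}
\end{equation}
The total mass $\sum_nm_n$ is conserved by admissible solutions. Indeed, for $\tau>0$, the determinant of (\ref{refac}) at $\zeta=0$ shows that $F$ preserves the mass of a pair modulo $2\pi$, with the parameters exchanged. By (\ref{mbound}), it preserves it exactly. For $\tau=0$, (\ref{Wrel}) shows that $\exp(-\ii\sum_nm_n)$ is constant, and the sum is continuous in $t$.

For $\tau=0$, so that $p=\ii h/2$, we also need the energy
\begin{equation}
H=\sum_n\im\tr\bigl[\log(I+p\,q_n^\dagger q_n)-\log(I+p\,q_n^\dagger q_{n+1})\bigr].
\label{H}
\end{equation}
To see that it is conserved, consider first a periodic lattice. By (\ref{zcsd}), the characteristic polynomial of the product of the $\cL(q_n;p)$ over a period is constant in time. This holds for all $\zeta$, because the coefficients are polynomials in $\zeta$. At $\zeta=0$, we recover the mass. At $\lambda=-1/p$, the first term of (\ref{Ldef}) is absent, and the product of the $l_2$ nonzero eigenvalues is a constant multiple of
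\[
\prod_n\frac{\det(I-p\,q_{n+1}^\dagger q_n)}{\det(I+p\,q_n^\dagger q_n)} .
\]
The argument of this product is $H-\sum_nm_n$. Thus, the derivative of $H$ along (\ref{sd}) vanishes for periodic sequences. By locality, it vanishes for finitely supported admissible sequences, and by continuity for all admissible ones.

\section{Continuous limit}

We identify a sequence $q_n$ with the step function that equals $q_n$ on $[nh,(n+1)h)$. An \emph{$H^1$ solution} of (\ref{CLL}) on an interval $J$ is a distributional solution in $C(J;L^2)\cap L^\infty_{\mathrm{loc}}(J;H^1)$.

\begin{theorem}
\label{main}
There is a unique continuous map $(t,q_0)\mapsto\Phi_tq_0$ from $\mathbb{R}\times L^2$ to $L^2$ such that, for $q_0\in H^1$, $\Phi_tq_0$ is the unique $H^1$ solution of (\ref{CLL}) with initial value $q_0$. It is the limit of the lattice dynamics in the following sense.

Let $h_j\to0$ and $0\le\tau_j\le\kappa h_j^2$ for some constant $\kappa$. Let $q_0\in L^2(\mathbb{R})$, and let $q^j(0)$ be any lattice data with spacing $h_j$ that converge to $q_0$ in $L^2$. Then, for every $t_0>0$ and all sufficiently large $j$, the lattice solution $q^j(t)$ exists at all lattice times with $|t|\le t_0$, and
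\[
\lim_{j\to\infty}\ \sup_{|t|\le t_0}\|q^j(t)-\Phi_tq_0\|_2=0,
\]
where the supremum is taken over lattice times.
\end{theorem}

For example, $q^j(0)$ may consist of the cell averages of $q_0$. The first sentence of the theorem serves to define the limit. In the scalar case, $\Phi$ is the flow of~\cite{HKNV} in the Chen--Lee--Liu gauge. Our proof constructs $\Phi$ along the way and does not assume any well-posedness theory.

The condition on the time step is sharp. Let $q_1=r$ have rank one and let $q_n=O$ for $n\ne1$. Then (\ref{map}) and (\ref{fd}) give
\[
\wh q_1=\frac{1-\theta}{1-\varepsilon|r|^2}\,r,\qquad \wt q_2=\theta\,\wh q_1 .
\]
By taking $\varepsilon|r|^2$ slightly below $1$, we can make $\|\wt q\|_2$ arbitrarily large, while $\|q\|_2^2\le2h^2/\tau$. Hence, if $\tau_j\to0$ and $\tau_j/h_j^2\to\infty$, there are data that tend to $O$ in $L^2$ and satisfy $\|q^j(\tau_j)\|_2\to\infty$.

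The rest of this section is the proof of Theorem~\ref{main}. We assume $\tau\le\kappa h^2$, so that $|p|=O(h)$.

\subsection{Gauge transformation}

The continuous spectral problem contains the term $qq^\dagger$, which does not pass to weak limits. We remove it by the usual transformation to the Kaup--Newell form~\cite{WS}, whose discrete version appears in~\cite{T15}.

For $q\in L^2$, define a unitary matrix $g$ and a potential $w$ by
\[
g_x=-\ii qq^\dagger g,\qquad g(-\infty)=I,\qquad w=g^\dagger q .
\]
Because $g_x=-\ii gww^\dagger$, the map $q\mapsto w$ is a norm-preserving bijection of $L^2$. The spectral problem for $w$ is
\begin{equation}
\Psi_x=U(w)\Psi,\qquad U(w)=\begin{bmatrix}\ii\lambda I&\zeta w\\-\zeta w^\dagger&O\end{bmatrix}.
\label{KN}
\end{equation}

For an admissible sequence, let $A_n$ and $B_n$ be the matrices $A$ and $B$ for $(q_n;p_n)$, and define
\[
g_{n+1}=A_ng_n,\qquad g_{-\infty}=I,\qquad w_n=g_n^\dagger(I-p_nq_nq_n^\dagger)^{-1}q_n .
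\]
Then $\frac45|q_n|\le|w_n|\le\frac43|q_n|$. With $G_n=\diag(g_n,I)$, formula (\ref{Lblock}) gives
\begin{equation}
K_n:=G_{n+1}^{-1}L_nG_n=I+\frac{h}{1+p_n^\ast\lambda}\bigl[U(w_n)+R_n\bigr],
\label{K}
\end{equation}
where
\[
R_n=\frac{\lambda}{h}\diag\bigl(p_n\,g_n^\dagger(A_n^\dagger-I)g_n,\ p_n^\ast(B_n-I)\bigr),\qquad \|R_n\|\le C|p\lambda|\,|w_n|^2 .
\]
The matrix $K_n$ satisfies (\ref{sym}) and equals $I$ at $\zeta=0$. By (\ref{inv}), $\det K_n=\rho_n^{l_1}$.

For a solution that is admissible between $0$ and $t$, put $W_n=G_n(t)^{-1}\cW_nG_n(0)$. It satisfies (\ref{sym}) and
\begin{equation}
K_n(t)W_n=W_{n+1}K_n(0),\qquad W_n|_{\zeta=0}=I,\qquad \lim_{n\to\pm\infty}W_n=E^h_t .
\label{Wrel2}
\end{equation}
The first relation and the limit $n\to-\infty$ follow from (\ref{Wrel}). At $\zeta=0$, the first relation shows that $W_n$ is independent of $n$, so it equals $I$. This implies $g_{+\infty}(t)=g_{+\infty}(0)$, which gives the limit $n\to+\infty$ for all $\zeta$.

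We write $T(x,y)$ for the transfer matrix from $y$ to $x$, both for (\ref{KN}) and for the lattice. Thus, $T(nh,mh)=K_{n-1}\cdots K_m$ for $n\ge m$, and $T(y,x)=T(x,y)^{-1}$. On the lattice, real arguments are rounded down to $h\mathbb{Z}$. For the zero potential, $T$ equals $T_0(x,y)=\diag(\rho(x,y)I,I)$, which defines the scalar $\rho(x,y)$.

\begin{lemma}
\label{gauge}
Let $h_j\to0$, let the sequences $q^j$ be admissible, and let $w$ correspond to $q\in L^2$. Then $q^j\to q$ in $L^2$ if and only if $w^j\to w$ in $L^2$, and in that case $h_j\sup_n|q^j_n|^2\to0$. If $w^j\to w$ weakly in $L^2$, then $T^j(x,y)\to T(x,y)$ for all $x$, $y$ and $\zeta$.
\end{lemma}

\begin{proof}
If step functions $X^j$ converge weakly in $L^1$ to $X$ on an interval, the ordered products of the matrices $I+h_jX^j_n$ converge uniformly to the fundamental solution of $Y_x=XY$. Indeed, the $X^j$ are uniformly integrable and tight, so the products are bounded and asymptotically equicontinuous, and every uniform limit satisfies the integral equation. Applying this fact to (\ref{K}) on a bounded interval proves the last assertion.

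If $q^j$ or $w^j$ converges strongly, uniform integrability gives $h_j\sup_n|q^j_n|^2\to0$. We have $w_n=g_n^\dagger q_n+O(h|q_n|^3)$ and
\[
g_{n+1}=\bigl[I-\ii hq_nq_n^\dagger+O(h^2|q_n|^4)\bigr]g_n=g_n\bigl[I-\ii hw_nw_n^\dagger+O(h^2|q_n|^4)\bigr].
\]
In either case, the same fact gives $g^j\to g$ uniformly, and the equivalence follows.
\end{proof}

\subsection{Jost solutions}

Let $\zeta$ lie in the quadrant $Q=\{0<\arg\zeta<\pi/2\}$, which we identify with the half-plane $\im\lambda>0$, and let $\gamma=\frac49\im\lambda$. On the lattice, we also require $|p\lambda|\le1/2$. Below, $C_\zeta$ denotes a constant that depends only on $\zeta$, locally uniformly, and on an upper bound for $\|w\|_2$.

\begin{lemma}
\label{est}
For admissible sequences and for all $w\in L^2$, we have for $y\le x$
\begin{align}
\log\|T(x,y)\|&\le C\|w\|_2^2\,|\lambda|/\im\lambda,\label{e1}\\
\|\Pi_1(T-T_0)(x,y)\|&\le C_\zeta\int_y^x\ee^{-\gamma(x-s)}|w(s)|\,ds,\label{e2}\\
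\|(T-T_0)(x,y)\|&\le C_\zeta\|w\|_{L^2(y,x)},\label{e3}
\end{align}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Consider the lattice first. The identity $1-|\rho_n|^2=2h\im\lambda/|1+p_n^\ast\lambda|^2$ gives $|\rho_n|\le1-\gamma h$. Apart from the term with $R_n$, the four blocks of $K_n$ have norms at most $1-\gamma h$, $\beta$, $\beta$ and $1$, where $\beta=2h|\zeta||w_n|$. For real $u$ and $v$,
\[
(1-\gamma h)u^2+2\beta uv+v^2\le\Bigl(1+\frac{\beta^2}{\gamma h}\Bigr)(u^2+v^2).
\]
Hence, $\|K_n\|\le1+Ch|w_n|^2|\lambda|/\im\lambda$, which proves (\ref{e1}).

Next, we use
\[
(T-T_0)(x,y)=\sum_{y\le kh<x}T_0(x,kh+h)\bigl[K_k-\diag(\rho_kI,I)\bigr]T(kh,y).
\]
Admissibility gives $\|R_k\|\le C|\zeta||w_k|$, so the bracket has norm at most $C_\zeta h|w_k|$. The first block row then gives (\ref{e2}). By Young's inequality, $s\mapsto\Pi_1T(s,y)$ has norm at most $C_\zeta$ in $L^2(y,\infty)$. The second block row is bounded by
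\[
C_\zeta\int_y^x\bigl(|w(s)|\,\|\Pi_1T(s,y)\|+|w(s)|^2\bigr)ds .
\]
The Cauchy--Schwarz inequality, applied to both rows, gives (\ref{e3}). The continuous case follows by taking cell averages of $q$ with $\tau=0$ and using Lemma~\ref{gauge}.
\end{proof}

Because $K_n^{-1}=K_n^\sharp$, we have
\[
\rho_nK_n^{-1}=I+\frac{h}{1+p_n^\ast\lambda}\left\{\begin{bmatrix}O&-\zeta w_n\\ \zeta w_n^\dagger&\ii\lambda I\end{bmatrix}+R_n^\sharp\right\},
\]
which has the form (\ref{K}) with the two blocks interchanged. Thus, for $x\le y$, the matrix $S(x,y):=\rho(y,x)T(x,y)$ obeys the mirror images of (\ref{e1})--(\ref{e3}), with $\Pi_1$ and $\Pi_2$ interchanged.

We define the Jost matrix, on the lattice and on the line, by
\begin{equation}
M(x)=\lim_{y\to+\infty}S(x,y)\Pi_1+\lim_{y\to-\infty}T(x,y)\Pi_2 .
\label{M}
\end{equation}
The second limit exists because (\ref{e1}) and (\ref{e3}) give
\begin{equation}
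\|T(x,y')\Pi_2-T(x,y)\Pi_2\|\le C_\zeta\|w\|_{L^2(-\infty,y)},\qquad y'\le y\le x,
\label{tail}
\end{equation}
and the first exists by the mirror estimate. The matrix $M(x)$ is holomorphic in $\zeta$ and satisfies
\begin{equation}
M(x)=T(x,y)M(y)T_0(y,x),\qquad \log\|M(x)\|\le C\bigl(1+\|w\|_2^2\bigr)\frac{|\lambda|}{\im\lambda}.
\label{Mprop}
\end{equation}
Because $\det T=\det T_0$, the determinant $d:=\det M(x)$ is independent of $x$.

Suppose that $h_j\to0$ and $w^j\to w$ strongly. Then (\ref{tail}), its mirror image and Lemma~\ref{gauge} give $M^j(0)\to M(0)$. Together with (\ref{e2}) and its mirror image, this shows that
\begin{equation}
d^j\to d,\qquad \Pi_1M^j(x_j)\Pi_2\to O,\qquad \Pi_2M^j(x_j)\Pi_1\to O
\label{strong}
\end{equation}
for every $\zeta\in Q$ and every sequence with $|x_j|\to\infty$.

For a lattice solution that is admissible between $0$ and $t$, we now use a tilde for the quantities at time $t$, and we write $W(nh)=W_n$. By (\ref{Wrel2}), $\wt T(x,y)=W(x)T(x,y)W(y)^{-1}$ and $\det W(x)=\det E^h_t$. Taking the limits in (\ref{M}), we obtain
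\begin{equation}
\wt M(x)E^h_t=W(x)M(x),\qquad \wt d=d .
\label{evol}
\end{equation}

\begin{lemma}
\label{large}
For the continuous problem with $w\in L^2$, $d\to\exp(-\ii\|w\|_2^2)$ as $\lambda=\ii\mu$, $\mu\to+\infty$.
\end{lemma}

\begin{proof}
Let $Y_\mu$ be the lower right block of $M$. Because $M(x)\Pi_1\to\Pi_1$ as $x\to+\infty$, we have $d=\det Y_\mu(+\infty)$. Eliminating the upper right block from (\ref{KN}) gives
\[
Y_\mu(x)=I-\ii\int_{-\infty}^xw^\dagger\,\bigl[k_\mu*(wY_\mu)\bigr]\,ds,\qquad k_\mu(s)=\mu\ee^{-\mu s}\mathbf{1}_{s>0}.
\]
The $Y_\mu$ are uniformly bounded by (\ref{Mprop}), and $|w|\,(k_\mu*|w|)\to|w|^2$ in $L^1$. Thus, they are equicontinuous on $[-\infty,+\infty]$ as $\mu\to+\infty$. Every uniform limit solves $Y_x=-\ii w^\dagger wY$ with $Y(-\infty)=I$, and so $\det Y(+\infty)=\exp(-\ii\|w\|_2^2)$.
\end{proof}

\subsection{Characterization of the time evolution}

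The bound in (\ref{Mprop}) degenerates on the real $\lambda$-axis, and $d$ may have zeros. The next lemma deals with both difficulties. Its second half is a simple case of the argument for the log-log theorem~\cite{Lev,Dom}.

\begin{lemma}
\label{loglog}
Let $R>0$, and let $X(\zeta)$ be holomorphic for $|\lambda|<3R$ and satisfy (\ref{sym}). Put $\phi=\log\max(\|X\|,\|X^{-1}\|)$. Suppose that a scalar function $f$, holomorphic for $|\lambda|<3R$ and $\im\lambda>0$, satisfies
\[
\phi+\log|f|\le C_0R/\im\lambda,\qquad \log|f(\ii R)|\ge-C_0 .
\]
Then $\phi\le cC_0$ for $|\lambda|\le R/2$, where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
By scaling, we may take $R=1$. By (\ref{sym}), $\phi$ is a function of $\lambda$ and $\phi(\lambda^\ast)=\phi(\lambda)$. It is continuous, nonnegative and subharmonic.

Fix $u+\ii v$ with $|u+\ii v|\le1$ and $v>0$. Let $\psi$ be the harmonic function in $\Omega=\{|\lambda|<5/2,\ \im\lambda>v/2\}$ with boundary values $\phi$. The maximum principle gives $0\le\phi\le\psi$ and $\psi+\log|f|\le2C_0/v$, so $\psi(\ii)\le3C_0/v$. Harnack's inequality in the fixed domain $\Omega\cap\{\im\lambda>1/2\}$ gives $\psi(u+\ii)\le c\,\psi(\ii)$. In the disc with center $u+\ii$ and radius $1-v/2$, it gives $\psi(u+\ii v)\le4\psi(u+\ii)/v$. Hence,
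\begin{equation}
\phi(\lambda)\le cC_0/|\im\lambda|^2,\qquad |\lambda|\le1 .
\label{poly}
\end{equation}

Let $(1-|\lambda|)^2\phi(\lambda)$ attain its maximum over the closed unit disc at an interior point $\lambda_1$, and put $s=1-|\lambda_1|$. On the circle $|\lambda-\lambda_1|=s/2$, we have $\phi\le4\phi(\lambda_1)$. For an absolute constant $c_1>0$, at most one eighth of this circle lies in the strip $|\im\lambda|\le c_1s$. The sub-mean-value inequality and (\ref{poly}) give
\[
\phi(\lambda_1)\le\tfrac12\phi(\lambda_1)+cC_0/(c_1s)^2 .
\]
Thus, the maximum $s^2\phi(\lambda_1)$ is at most $2cC_0/c_1^2$.
\end{proof}

Let $\cG$ be the group of entire matrix functions of $\zeta$ that satisfy (\ref{sym}) and equal $I$ at $\zeta=0$. No growth condition is imposed. This group contains $E_t$ and the transfer matrices of (\ref{KN}). Let $\cM$ be the set of holomorphic matrix functions $M$ on $Q$ such that $\log\|M\|\le C|\lambda|/\im\lambda$ for some $C$, and $|\det M|\to1$ as $\lambda\to\ii\infty$ along the imaginary axis. By (\ref{Mprop}) and Lemma~\ref{large}, it contains the Jost matrices of (\ref{KN}).

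\begin{lemma}
\label{liou}
If $M_1,M_2\in\cM$, $X\in\cG$ and $M_1=XM_2$, then $X=I$.
\end{lemma}

\begin{proof}
Put $f=\det M_1\det M_2$. The entries of $fX$ and $fX^{-1}$ are polynomials in those of $M_1$ and $M_2$. Thus, Lemma~\ref{loglog} applies for all large $R$, with $C_0$ independent of $R$. It follows that $X$ is bounded, and hence equal to its value at $\zeta=0$.
\end{proof}

For $w,\wt w\in L^2$ with Jost matrices $M,\wt M$, we write $w\xrightarrow{t}\wt w$ if
\begin{equation}
\wt M(x)E_t=WM(x)\qquad\text{for some }x\in\mathbb{R}\text{ and some }W\in\cG .
\label{rel}
\end{equation}
By (\ref{Mprop}), the same relation then holds at every $x'$, with $W$ replaced by $\wt T(x',x)WT(x,x')\in\cG$. This relation has two properties.
\begin{itemize}
\item \emph{Reversibility.} If $w\xrightarrow{t}\wt w$, then $\wt w\xrightarrow{-t}w$. This is immediate from (\ref{rel}).
\item \emph{Uniqueness.} If $w\xrightarrow{t}\wt w_1$ and $w\xrightarrow{t}\wt w_2$, then $\wt w_1=\wt w_2$. Indeed, Lemma~\ref{liou} gives $\wt M_1(x)=\wt M_2(x)$ for all $x$. At a value of $\zeta$ where their determinant is nonzero, (\ref{Mprop}) shows that the transfer matrices coincide. Hence, so do the potentials.
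\end{itemize}

\subsection{Convergence of the lattice solutions}

Let $q_0\in L^2$ correspond to $w_0$. An \emph{approximating sequence} for $(q_0,t)$ consists of parameters $h_j\to0$ and $0\le\tau_j\le\kappa h_j^2$, lattice times $t_j\to t$, and lattice solutions $q^j$ that are admissible between $0$ and $t_j$ and satisfy $q^j(0)\to q_0$ in $L^2$. We write $\wt w^j=w^j(t_j)$. Because
\begin{equation}
m_n=h|w_n|^2\bigl[1+O(h|w_n|^2)\bigr],\qquad m_n\ge\tfrac14h|w_n|^2,
\label{mw}
\end{equation}
the conserved mass of $q^j$ tends to $\|w_0\|_2^2$, and $\wt w^j$ is bounded in $L^2$.

\begin{proposition}
\label{weak}
For every approximating sequence, $\wt w^j$ converges weakly to some $\wt w$ with $w_0\xrightarrow{t}\wt w$. Moreover, $\|w_0\|_2^2-\|\wt w\|_2^2$ is a nonnegative integer multiple of $2\pi$. If it is zero, the convergence is strong.
\end{proposition}

\begin{proof}
By the uniqueness property, it suffices to treat a subsequence along which $\wt w^j$ has a weak limit $\wt w$. Let $M,d$ and $\wt M,\wt d$ belong to $w_0$ and $\wt w$, respectively.

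\emph{Step 1: compactness.} Let $x_j$ be any real sequence. By (\ref{Mprop}) and Montel's theorem, along a subsequence, $M^j(x_j)\to M_\infty$ and $\wt M^j(x_j)\to\wt M_\infty$ locally uniformly on $Q$. By (\ref{strong}) and (\ref{evol}), both limits have determinant $d$, so they belong to $\cM$.

Fix $R$ so large that $d\ne0$ at $\lambda=\ii R$. By (\ref{evol}), the entries of $d^j\,W^j(x_j)^{\pm1}$ are polynomials in those of $M^j(x_j)$, $\wt M^j(x_j)$ and $(E^{h_j}_{t_j})^{\pm1}$. Thus, for large $j$, Lemma~\ref{loglog} applies to $W^j(x_j)$ with $f=d^j$ and with $C_0$ independent of $j$. Because $R$ can be arbitrarily large, a further subsequence of $W^j(x_j)$ converges locally uniformly on $\mathbb{C}$ to some $W\in\cG$, and
\begin{equation}
\wt M_\infty E_t=WM_\infty .
\label{lim}
\end{equation}

\emph{Step 2: normalization at spatial infinity.} Let $|x_j|\to\infty$. By (\ref{strong}), $M_\infty$ is block diagonal, so it commutes with $E_t$. Then (\ref{lim}) reads $\wt M_\infty=WE_t^{-1}M_\infty$, and Lemma~\ref{liou} gives $\wt M_\infty=M_\infty$. This applies to every subsequence, so $\wt M^j(x_j)-M^j(x_j)\to O$. At time $0$, the convergence is strong, and we can use (\ref{tail}) and its mirror image with $y=x=x_j$. We conclude that
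\begin{equation}
\wt M^j(-k_j)\Pi_2\to\Pi_2,\qquad \wt M^j(k_j)\Pi_1\to\Pi_1
\label{norm}
\end{equation}
for every sequence $k_j\to+\infty$.

\emph{Step 3: identification.} Fix $\zeta\in Q$. By Lemma~\ref{gauge}, we can let $k_j\to+\infty$ so slowly that $(\wt T^j-\wt T)(0,-k_j)\to O$ and $(\wt S^j-\wt S)(0,k_j)\to O$. Then (\ref{Mprop}), (\ref{norm}) and (\ref{M}) give
\[
\wt M^j(0)=\wt S^j(0,k_j)\wt M^j(k_j)\Pi_1+\wt T^j(0,-k_j)\wt M^j(-k_j)\Pi_2\ \longrightarrow\ \wt M(0).
\]
Also, $M^j(0)\to M(0)$. Step~1 with $x_j=0$ now shows that $w_0\xrightarrow{t}\wt w$ and $\wt d=d$. By Lemma~\ref{large}, $\|w_0\|_2^2-\|\wt w\|_2^2\in2\pi\mathbb{Z}$.

\emph{Step 4: mass.} Write $\wt w^j=u^j+v^j$, where $v^j$ is the restriction of $\wt w^j$ to the cells with $h_j|\wt w^j_n|^2>h_j^{1/2}$. These cells have total length $O(h_j^{1/2})$, so $v^j\to O$ and $u^j\to\wt w$ weakly. Mass conservation and (\ref{mw}) give
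\[
\|w_0\|_2^2\ge\|u^j\|_2^2+\tfrac14\|v^j\|_2^2-o(1).
\]
Thus, $\|\wt w\|_2\le\|w_0\|_2$, and equality forces $u^j\to\wt w$ and $v^j\to O$ strongly.
\end{proof}

We exclude the loss of mass by running the lattice backward from the weak limit.

\begin{proposition}
\label{noloss}
The following hold for every $q_0\in L^2$.
\begin{itemize}
\item[(i)] For every $t$ and every approximating sequence for $(q_0,t)$, the limit in Proposition~\ref{weak} satisfies $\|\wt w\|_2=\|w_0\|_2$.
\item[(ii)] Under the hypotheses of Theorem~\ref{main}, $q^j$ exists and is admissible for $|t|\le t_0$ if $j$ is large.
\end{itemize}
\end{proposition}

\begin{proof}
First, (i) implies (ii) for the same $q_0$. Let $\delta=6^{-4}/4$. At time $0$, we have $|p|\sup_n|q^j_n|^2\to0$. If (ii) fails, then along a subsequence there is a lattice time $t_j$, with $|t_j|\le t_0$ as small as possible, at which this quantity is at least $\delta$. By (\ref{six}), or by continuity if $\tau_j=0$, the solution is admissible between $0$ and $t_j$. We may assume that $t_j$ converges, and then we have an approximating sequence. By (i), $\wt w^j$ converges strongly. Lemma~\ref{gauge} and $|p|=O(h_j)$ now give $|p|\sup_n|q^j_n(t_j)|^2\to0$, a contradiction.

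We prove (i) for $\|q_0\|_2^2<2\pi k$ by induction on $k$. The case $k=0$ is vacuous. Let $\|q_0\|_2^2<2\pi(k+1)$ and suppose that $\|\wt w\|_2<\|w_0\|_2$. By Proposition~\ref{weak}, $\|\wt w\|_2^2<2\pi k$. Thus, (i) and (ii) hold for the potential $\wt q$ that corresponds to $\wt w$. Solving (\ref{sd}) from the cell averages of $\wt q$ up to time $-t$, we obtain $w'$ with $\wt w\xrightarrow{-t}w'$ and $\|w'\|_2=\|\wt w\|_2$. Reversibility and uniqueness give $w'=w_0$, a contradiction.
\end{proof}

Thus, for every $(q_0,t)$, approximating sequences exist, and there is exactly one $\wt w$ with $w_0\xrightarrow{t}\wt w$. We define $\Phi_tq_0$ as the potential that corresponds to this $\wt w$. By Lemma~\ref{gauge},
\begin{equation}
q^j(t_j)\to\Phi_tq_0\quad\text{in }L^2
\label{seq}
\end{equation}
for every approximating sequence for $(q_0,t)$.

To see that $\Phi$ is continuous, let $(t_k,\varphi_k)\to(t,q_0)$. By (\ref{seq}), we can choose $h_k\le1/k$ and a solution $q^k$ of (\ref{sd}), admissible between $0$ and $t_k$, such that
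\[
\|q^k(0)-\varphi_k\|_2+\|q^k(t_k)-\Phi_{t_k}\varphi_k\|_2\le1/k .
\]
These solutions form an approximating sequence for $(q_0,t)$, so $\Phi_{t_k}\varphi_k\to\Phi_tq_0$.

The uniform convergence in Theorem~\ref{main} follows. If it failed, it would fail along a convergent sequence of lattice times. By Proposition~\ref{noloss}(ii), this would contradict (\ref{seq}) and the continuity of $\Phi$.

\subsection{The limit as a solution of the continuous equation}

It remains to prove two facts: every $H^1$ solution is given by $\Phi$, and $\Phi_tq_0$ is an $H^1$ solution if $q_0\in H^1$. The uniqueness of $\Phi$ then follows from the density of $H^1$ in $L^2$.

Let $q$ be an $H^1$ solution on a compact interval $J\ni0$. With $b=\ii q_x+qq^\dagger q$, the Lax pair of (\ref{CLL}) is
\begin{align*}
\mathcal{U}&=\begin{bmatrix}\ii\lambda I-\ii qq^\dagger&\zeta q\\-\zeta q^\dagger&O\end{bmatrix},\\[1mm]
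\mathcal{V}&=\begin{bmatrix}-\ii\lambda^2I+\ii\lambda qq^\dagger+q_xq^\dagger-qq_x^\dagger-\ii(qq^\dagger)^2&-\zeta^3q+\zeta b\\ \zeta^3q^\dagger-\zeta b^\dagger&-\ii\lambda q^\dagger q\end{bmatrix}.
\end{align*}
The product rule is valid for $q\in L^\infty H^1$ with $q_t\in L^\infty H^{-1}$, so $\mathcal{U}_t-\mathcal{V}_x+[\mathcal{U},\mathcal{V}]=O$ holds in distributions. If we mollify $\mathcal{U}$ and $\mathcal{V}$ in $x$ at scale $\nu$, this equation acquires the error $[\mathcal{U}^\nu,\mathcal{V}^\nu]-[\mathcal{U},\mathcal{V}]^\nu$, which tends to zero in $L^1_{\mathrm{loc}}(\mathbb{R}\times J)$. We differentiate the transfer matrix of $\mathcal{U}^\nu$ in $t$ and let $\nu\to0$. This shows that the transfer matrix $\mathcal{T}$ of $\mathcal{U}$ satisfies
\[
\partial_t\mathcal{T}(x,y)=\mathcal{V}(x)\mathcal{T}(x,y)-\mathcal{T}(x,y)\mathcal{V}(y)
\]
whenever $x$ and $y$ are Lebesgue points of the coefficients of $\mathcal{V}$, regarded as $L^2(J)$-valued functions.

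At such points, let $\cW(x)$ solve $\partial_t\cW=\mathcal{V}(x)\cW$ with initial value $I$. It is entire in $\zeta$, satisfies (\ref{sym}), and $\mathcal{T}(x,y;t)\cW(y)=\cW(x)\mathcal{T}(x,y;0)$. The coefficients of $\mathcal{V}+\ii\lambda^2\Pi_1$ lie in $L^2(\mathbb{R}\times J)$, so $\cW(y)\to E_t$ along suitable sequences $y\to\pm\infty$. These are the continuous analogs of (\ref{Wrel}). The gauge matrix $\diag(g,I)$ takes $\mathcal{U}$ to $U(w)$, and the derivation of (\ref{Wrel2}) and (\ref{evol}) applies along these sequences. Hence, $w(0)\xrightarrow{t}w(t)$, that is, $q(t)=\Phi_tq(0)$.

Conversely, let $q_0\in H^1$, and let $q^j$ solve (\ref{sd}) with the cell averages of $q_0$ as data. Let $\partial_\pm$ denote the forward and backward difference quotients. For $\|X\|,\|X'\|\le1/4$, we have
\[
\tr\log(I+X)-\tr\log(I+X')=\tr(X-X')+O\bigl((|X|+|X'|)|X-X'|\bigr).
\]
Using this in (\ref{H}), we obtain for admissible sequences
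\begin{equation}
\bigl|\,4H/h^2-\|\partial_+q\|_2^2\,\bigr|\le C\|q\|_6^3\,\|\partial_+q\|_2 .
\label{coer}
\end{equation}
In particular, the conserved quantity $H/h_j^2$ is bounded uniformly in $j$.

We already know that $q^j(t)$ converges uniformly for $|t|\le t_0$ to a continuous curve in $L^2$. Thus, for each $\nu>0$, there is a $\Lambda$ such that $v=\max(|q^j(t)|-\Lambda,0)$ satisfies $\|v\|_2\le\nu$ for all $|t|\le t_0$ and all large $j$. From $\|v\|_\infty^2\le2\|v\|_2\|\partial_+v\|_2$, we obtain
\[
\|q^j\|_6^3\le C\Lambda^2\|q^j\|_2+C\nu^2\|\partial_+q^j\|_2 .
\]
With $\nu$ small, (\ref{coer}) shows that $\|\partial_+q^j(t)\|_2$, and hence $\|q^j(t)\|_\infty$, is bounded uniformly for $|t|\le t_0$ and large $j$. It follows that $q=\Phi_tq_0$ lies in $L^\infty_{\mathrm{loc}}H^1$.

Finally, (\ref{sd}) can be written as
\begin{align*}
\ii q_{n,t}+\partial_+\partial_-q_n
={}&\tfrac{\ii}{2}(\partial_+q_n)\Bigl(I+\tfrac{\ii h}{2}q_n^\dagger q_{n+1}\Bigr)^{-1}q_n^\dagger(q_{n+1}+q_n)\\
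&+\tfrac{\ii}{2}(\partial_-q_n)\Bigl(I-\tfrac{\ii h}{2}q_n^\dagger q_{n-1}\Bigr)^{-1}q_n^\dagger(q_n+q_{n-1}).
\end{align*}
In $L^2(\mathbb{R}\times[-t_0,t_0])$, the quotients $\partial_\pm q^j$ converge weakly to $q_x$, and the products to their right converge strongly to $2q^\dagger q$. Thus, $q$ solves (\ref{CLL}) in distributions. This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}

We have extended the three-point Chen--Lee--Liu lattice of~\cite{T15} to the explicit fully discrete equation (\ref{fd}), and we have shown that both approximate (\ref{CLL}) for all matrix-valued data of finite mass on the line. The linearization of (\ref{map}) has the eigenvalues $1$ and $(h^2-\ii\tau)/(h^2+\ii\tau)$ and is unitary for every $\tau$. The sharp restriction $\tau=O(h^2)$ is therefore a nonlinear effect.

By Lemma~\ref{gauge}, the variables $w_n$ also converge in $L^2$. For smooth solutions, $w=g^\dagger q$ satisfies the matrix Kaup--Newell equation
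\[
\ii w_t+w_{xx}-2\ii(ww^\dagger w)_x=O .
\]
Thus, the scheme, combined with the discrete gauge transformation, approximates this equation at the critical regularity as well.

The proof is a compactness argument and gives no rate of convergence. It relies on Jost solutions and does not cover periodic boundary conditions. Integrability has been understood here as the existence of a Lax pair with a spectral parameter; we have not studied the Poisson structure of (\ref{fd}) or the $r$-matrix question raised in~\cite{T15}.

\end{document}
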